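\documentclass{amsart}
\usepackage{amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}
\newtheorem*{Question}{Question}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\tors{\mathrm{tors}}
\def\Gh{\widehat G}
\def\lh{\widehat\lambda}
\def\Im{\operatorname{Im}}
\def\gen#1{\langle#1\rangle}

\begin{document}

\title[Modular units and torsion of elliptic curves]
{Special values of modular units and linear bounds for the torsion of
elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the torsion of an elliptic curve over a number field linearly in
the degree and the number of bad places, when the field is totally real or
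the denominator of the $j$-invariant involves two rational primes. We also
show that the Siegel units attached to a subgroup of order $N$ of any
elliptic curve over $\overline\Q$ generate a group of rank $\gg N/\log N$
for large $N$.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

The non-cuspidal points of the modular curve $X_1(N)$ classify elliptic
curves with a point of order $N$. This curve carries many \emph{modular
units}, that is, functions with zeros and poles only at the cusps, and
Kubert and Lang \cite{KL} described them by means of Siegel functions. Their
divisors govern the cuspidal subgroup of the Jacobian. Yang and Yu \cite{YY}
used them to determine the $p$-part of the cuspidal rational torsion subgroup
of $J_1(p^n)$ for regular primes $p$. In this article we study the
\emph{values} of modular units, and apply them to the problem with which
\cite{YY} opens, that of bounding the torsion of elliptic curves.

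Let $E$ be an elliptic curve over a number field $K$ of degree $d$. By the
theorems of Mazur \cite{Mazur} and Merel \cite{Merel}, $|E(K)_\tors|$ is
bounded in terms of $d$. The explicit bounds obtained by their method
\cite{Parent} are exponential in $d$, even for points of prime power order.
When the $j$-invariant $j$ of $E$ is an algebraic integer and $d\ge2$, Hindry
and Silverman \cite{HS} proved that $|E(K)_\tors|\le1977408\,d\log d$. They
raised the following question.

\begin{Question}[Hindry and Silverman \cite{HS}]
Is there an absolute constant $C$ such that
$|E(K)_\tors|\le Cd\log\log d$ whenever $d\ge3$?
\end{Question}

For curves with complex multiplication the answer is yes, by Clark and
Pollack \cite{CP}, and this order of growth is attained \cite{Breuer}. For
general curves, David \cite{David} gave a bound $O(d(h(j)+\log 2d))$, where
$h$ is the Weil height. Petsche \cite{Petsche} gave a bound of the shape
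$d\sigma^2\log(d\sigma^2)$, where $\sigma$ is the Szpiro ratio; see Gao and Gu
\cite{GG} for a recent generalization. None of these general bounds goes
below $d\log d$. Our first theorem does so for two classes of curves, with no
condition on the height or the Szpiro ratio.

\begin{Theorem}\label{theorem 1}
Let $r_1$ be the number of real places of $K$, and let $s$ be the number of
finite places of $K$ at which $j$ is not integral.
\begin{enumerate}
\item We always have
$$
 |E(K)_\tors|\le 4(d+s)+\frac{33\,d\log(162d)}{\sqrt{r_1+1}}.
$$
\item If these $s$ places lie above at least two rational primes, then
$$
 |E(K)_\tors|\le 500d+4s.
$$
\item If $s\ge1$, then every prime divisor of $|E(K)_\tors|$ is at most
$500d+4s$.
\end{enumerate}
\end{Theorem}

Thus the Question has a positive answer for curves with $s=O(d\log\log d)$,
provided that the hypothesis of (2) holds or that $r_1\ge(\log d)^2$.

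\begin{Example}\upshape
If $K$ is totally real and $j$ is integral, then
$|E(K)_\tors|\le(4+o(1))d$ as $d\to\infty$. If $K$ is arbitrary and the
denominator of $j$ involves exactly the rational primes $2$ and $3$, then
$s\le2d$, and so $|E(K)_\tors|\le508d$.
\end{Example}

The same method gives a statement that holds at every algebraic point of
every level. Let $G$ be a subgroup of $E(K)$ of order $N\ge2$. Fix an
embedding of $K$ in $\C$ and write $E(\C)=\C/(\Z\tau+\Z)$. For a non-zero
point $P=a_1\tau+a_2$ of $G$, let $g_P=g_{(a_1,a_2)}(\tau)$ be the value of
the Siegel function (see Section \ref{subsection: Siegel}). It is an
algebraic number, well defined up to a root of unity. Let $r(E,G)$ be the rank
of the multiplicative group generated by the $g_P$. Let $H$ be the height of
$E$ defined in Section \ref{subsection: notations}. It satisfies
$H\ge\pi\sqrt3$ and differs from $h(j)$ by an absolutely bounded amount.

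\begin{Theorem}\label{theorem 2}
With this notation the following hold.
\begin{enumerate}
\item We always have
$$
 r(E,G)\ge\frac3{\pi^2}\cdot\frac{NH}{H+24\log(eN)}-2.
$$
\item If $G$ is cyclic, then, with $\psi(N)=N\prod_{p\mid N}(1+1/p)$,
$$
 r(E,G)\ge\Big\lfloor\frac N2\Big\rfloor-\frac{172\,\psi(N)\log(eN)}H.
$$
\end{enumerate}
\end{Theorem}

Since $r(E,G)<N$, part (1) is optimal up to a factor $O(\log N)$. Part (2)
shows that the $\lfloor N/2\rfloor$ Siegel units of $X_1(N)$ stay
multiplicatively independent at every point with $H>172\,\psi(N)\log(eN)$.
Independence results for a fixed elliptic curve are due to Kubert and Lang
\cite{KL} and Harris \cite{Harris}. For fixed $N$, the existence of some such
height bound is a case of a theorem of Bombieri, Masser and Zannier
\cite{BMZ}. The point of Theorem \ref{theorem 2} is that it is uniform in the
curve, the field and the level.

These results fall short of answering the Question. We cannot remove the
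term $s$. We also cannot remove the factor $\log d$ when $j$ is integral and
$K$ has few real places; there we only improve the constant of \cite{HS}.

Several ingredients are not new. The positivity of the Fourier coefficients
of N\'eron functions was exploited by Elkies (see
\cite[Chapter VI]{Lang}), by Hindry and Silverman \cite{HS}, and by Baker and
Petsche \cite{BaP}. Smoothing by circle averages is a standard device of
potential theory. Comparing the number of bad places with the number of cusps
is the principle of Runge's method, applied to modular curves by Bilu and
Parent \cite{BiP}. An inequality for a single place, of the shape given by
\eqref{eq: kappa} and \eqref{eq: one place} below, goes back to David
\cite{David}, and the order of magnitude $d\log d+s$ should be credited to
that work. What we add is the removal of the logarithm in Theorem
\ref{theorem 1}, the explicit constants, and Theorem \ref{theorem 2}.

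Section \ref{section: outline} reduces both theorems to four propositions.
Section \ref{section: functions} collects the facts we need about Siegel
functions and N\'eron functions, and the propositions are proved in Section
\ref{section: propositions}.

\section{Outline of proof of Theorems \ref{theorem 1} and \ref{theorem 2}}
\label{section: outline}

\subsection{Notations and conventions}\label{subsection: notations}
For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the usual one
on $\Q$, and $d_v=[K_v:\Q_v]$. For archimedean $v$, let $\tau_v$ be a period
ratio of $E$ at $v$ in the standard fundamental domain of $SL(2,\Z)$. We put
\begin{align*}
 J_v&=\max(0,\log|j|_v)\quad\text{if $v$ is finite},\\
 J_v&=2\pi\Im\tau_v\ge\pi\sqrt3\quad\text{if $v$ is archimedean},\\
 H&=d^{-1}\textstyle\sum_v d_vJ_v,\\
 \lambda_v&=\text{the N\'eron function of $E$ at $v$ (Section
   \ref{subsection: Neron})},\\
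 G&=\text{a subgroup of $E(K)$ of order $N\ge2$},\\
 \Gh&=\text{the character group of $G$, with trivial character $\chi_0$},\\
 \delta_\chi&=\text{the indicator function of $\chi\in\Gh$},\\
 \|f\|&=\textstyle\sum_{\chi}|f(\chi)|\quad\text{for $f:\Gh\to\R$}.
\end{align*}

The function $\lambda_v$ is even and real, and is not defined at $0$. Below we
choose a value $\lambda_v(0)$ and a character $\chi_v\in\Gh$ for each $v$.
These choices determine two real functions on $\Gh$,
$$
 \lh_v(\chi)=\frac1N\sum_{P\in G}\lambda_v(P)\overline{\chi(P)},\qquad
 \nu_v=\frac{J_v}{4\pi^2}\sum_{k\in\Z,\,k\neq0}\frac{\delta_{\chi_v^k}}{k^2}.
$$
Note that $\sum_\chi\lh_v(\chi)=\lambda_v(0)$ and $\|\nu_v\|=J_v/12$.

\subsection{Outline of proof}
The product formula for the Siegel units says that $\sum_vd_v\lh_v$ is
constant on $\Gh$. On the other hand, each $\lh_v$ is essentially
non-negative and has a peak at $\chi_v$. If the peaks are tall, they must
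occupy a positive proportion of $\Gh$, and so there must be many places. Real
places and places of multiplicative reduction force the peaks to be tall. The
following propositions make this precise.

\begin{Proposition}\label{proposition: product}
For every non-zero $P\in G$ we have $\sum_vd_v\lambda_v(P)=0$. Moreover,
$r(E,G)$ is the dimension of the real vector space spanned by the restrictions
of the $\lambda_v$ to $G\setminus\{0\}$.
\end{Proposition}

\begin{Proposition}\label{proposition: finite}
Let $v$ be a finite place above $p$. One can choose $\lambda_v(0)$ and
$\chi_v$ so that $\lh_v\ge\nu_v$ and
$$
 0\le\lambda_v(0)-\frac{J_v}{12}\le
 \begin{cases}\log p,&\text{if }p\mid N,\\0,&\text{if }p\nmid N.\end{cases}
$$
\end{Proposition}

\begin{Proposition}\label{proposition: archimedean}
Let $v$ be archimedean. One can choose $\lambda_v(0)$, $\chi_v$ and a function
$\epsilon_v\ge0$ on $\Gh$ so that
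$$
 \lh_v\ge\nu_v-\epsilon_v,\qquad\|\epsilon_v\|\le\frac1N,\qquad
 0\le\lambda_v(0)-\frac{J_v}{12}\le\log N.
$$
If $v$ is real and $N\ge10$, then in addition $\lh_v(\chi_0)\ge1/(3J_v)$.
\end{Proposition}

\begin{Proposition}\label{proposition: Tate}
Let $v$ be a finite place above $p$ with $J_v>0$. Then $\log p\le d_vJ_v$,
and the prime-to-$p$ part of $N$ is at most $\exp(3d_vJ_v)$.
\end{Proposition}

We assume the propositions for the rest of this section. Put $\epsilon_v=0$
for finite $v$. By Proposition \ref{proposition: finite}, $\lh_v=0$ for all
but finitely many $v$. Define
$$
 \Lambda=\sum_vd_v\lambda_v(0),\qquad\kappa=\frac{4\pi^2}N(\Lambda+2d).
$$
Propositions \ref{proposition: finite} and \ref{proposition: archimedean}
give
\begin{equation}\label{eq: Lambda}
 \frac{dH}{12}\le\Lambda\le\frac{dH}{12}+2d\log N,
\end{equation}
and hence
\begin{equation}\label{eq: kappa}
 N\kappa\le\frac{\pi^2}3dH+8\pi^2d\log(eN).
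\end{equation}

\begin{Lemma}\label{lemma: global}
For every $\chi\in\Gh$ and every place $w$ we have
\begin{gather}
 \sum_vd_v\lh_v(\chi)=\frac\Lambda N,\qquad
 \sum_vd_v|\lh_v(\chi)|\le\frac\kappa{4\pi^2},\label{eq: columns}\\
 d_wJ_w\le\kappa.\label{eq: one place}
\end{gather}
\end{Lemma}

\begin{proof}
By Proposition \ref{proposition: product}, the function $\sum_vd_v\lambda_v$
on $G$ is supported at $0$. This gives the equality. Next,
$|\lh_v|\le\lh_v+2\epsilon_v$ and $\sum_vd_v\epsilon_v(\chi)\le d/N$, which
gives the inequality in \eqref{eq: columns}. Finally,
$$
 \frac{d_wJ_w}{4\pi^2}\le\sum_vd_v\nu_v(\chi_w)
 \le\sum_vd_v(\lh_v+\epsilon_v)(\chi_w)\le\frac{\Lambda+d}N,
$$
which gives \eqref{eq: one place}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem 1}]
Take $G=E(K)_\tors$ for (1) and (2), and a subgroup of prime order for (3).
All the stated bounds exceed $10$, so we may assume that $N\ge10$.

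At most $d+s$ places have $J_v>0$, so \eqref{eq: one place} gives
$dH\le(d+s)\kappa$. Substituting in \eqref{eq: kappa} and dividing by
$\kappa$, we obtain
\begin{equation}\label{eq: main}
 N\le\frac{\pi^2}3(d+s)+\frac{8\pi^2d\log(eN)}\kappa.
\end{equation}
It remains to bound $\kappa$ from below. Any archimedean place gives
$\kappa\ge\pi\sqrt3$, by \eqref{eq: one place}.

(1) At a real place, Proposition \ref{proposition: archimedean} and
\eqref{eq: one place} give $\lh_v(\chi_0)\ge1/(3\kappa)$. By
\eqref{eq: columns} with $\chi=\chi_0$, we get
$r_1/(3\kappa)\le\kappa/(4\pi^2)$, and so $\kappa^2\ge13r_1$. Together with
$\kappa^2\ge3\pi^2>27$, this shows that $\kappa\ge3\sqrt{r_1+1}$. Now use
$8\pi^2/3<27$ and $\log(eN)\le\log(162d)+N/(162d)$ in \eqref{eq: main}. The
result is
$$
 \frac56N\le\frac{\pi^2}3(d+s)+\frac{27\,d\log(162d)}{\sqrt{r_1+1}},
$$
which implies (1).

(2) Let $j$ be non-integral at places above two distinct primes $p$ and $p'$.
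By Proposition \ref{proposition: Tate} and \eqref{eq: one place}, the
prime-to-$p$ part and the prime-to-$p'$ part of $N$ are both at most
$e^{3\kappa}$. Hence $\log N\le6\kappa$, and $\log(eN)/\kappa<6.2$. Then
\eqref{eq: main} gives $N\le\frac{\pi^2}3(d+s)+490d$.

(3) Here $N$ is prime. Choose a place above some $p$ at which $j$ is not
integral. Proposition \ref{proposition: Tate} and \eqref{eq: one place} give
$\log N\le\kappa$ if $N=p$, and $\log N\le3\kappa$ otherwise. We conclude as
in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem 2}]
Let $V$ be the real vector space spanned by the $\lh_v$. By Proposition
\ref{proposition: product}, $\dim V\le r(E,G)+1$.

(1) Consider the square matrix $A$, indexed by $\Gh$, with entries
$$
 A(\chi,\chi')=\sum_{v:\,\chi_v=\chi}d_v\lh_v(\chi').
$$
Its rows lie in $V$. By \eqref{eq: columns}, the absolute values in each
column add up to at most $\kappa/(4\pi^2)$. By \eqref{eq: kappa}, every
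eigenvalue of $A$ therefore has absolute value at most
$d(H+24\log(eN))/(12N)$. On the other hand,
$$
 \operatorname{tr}A=\sum_vd_v\lh_v(\chi_v)\ge\frac{dH}{4\pi^2}-\frac dN.
$$
The number of non-zero eigenvalues, counted with multiplicity, is at most the
rank of $A$. Thus
$$
 r(E,G)+1\ge\frac{3\pi^{-2}NH-12}{H+24\log(eN)},
$$
and (1) follows.

(2) Put $B=2d\log(eN)$. Since $\lh_v-\nu_v\ge-\epsilon_v$, we have
$$
 \|\lh_v-\nu_v\|\le\lambda_v(0)-J_v/12+2\|\epsilon_v\|.
$$
By \eqref{eq: Lambda}, it follows that
\begin{equation}\label{eq: error}
 \sum_vd_v\|\lh_v-\nu_v\|\le B.
\end{equation}

We first determine how the peaks are distributed. Let $[k]$ be the linear
operator sending $\delta_\chi$ to $\delta_{\chi^k}$, and put
$$
 Z=\sum_{k\ge1}\frac{[k]}{k^2},\qquad
 m=\sum_v\frac{d_vJ_v}{4\pi^2}(\delta_{\chi_v}+\delta_{\chi_v^{-1}}).
$$
Then $Zm=\sum_vd_v\nu_v$. The inverse of $Z$ is $\sum_k\mu(k)k^{-2}[k]$, and
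it has norm at most $15/\pi^2$. Write $\mathbf1$ for the constant function
$1$ on $\Gh$. By \eqref{eq: columns} and \eqref{eq: error},
\begin{equation}\label{eq: m}
 \Big\|m-\frac\Lambda NZ^{-1}\mathbf1\Big\|\le\frac{15}{\pi^2}B.
\end{equation}
As $\Gh$ is cyclic, $[k]\mathbf1$ is $\gcd(k,N)$ times the indicator function
of the subgroup $\Gh^k$ of $k$th powers. Hence
\begin{equation}\label{eq: Euler}
 (Z^{-1}\mathbf1)(\chi)=\prod_{p\nmid N}\Big(1-\frac1{p^2}\Big)
 \prod_{p\mid N,\ \chi\in\Gh^p}\Big(1-\frac1p\Big)
 \ge\frac{6N}{\pi^2\psi(N)}.
\end{equation}

Partition $\Gh$ into the $\lfloor N/2\rfloor+1$ classes
$C=\{\chi,\chi^{-1}\}$, and write $f(C)=\sum_{\chi\in C}f(\chi)$ for a
function $f$ on $\Gh$. Define
$$
 f_C=\sum_{\chi_v\in C}d_v\lh_v,\qquad
 n_C=\sum_{\chi_v\in C}d_v\nu_v,\qquad e_C=\|f_C-n_C\|.
$$
Then $n_C\ge0$, $\|n_C\|=\frac{\pi^2}6m(C)$ and $n_C(C)\ge m(C)$. Therefore
$$
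 f_C(C)-\sum_{C'\neq C}|f_C(C')|\ge\Big(2-\frac{\pi^2}6\Big)m(C)-e_C.
$$
Call $C$ \emph{good} if the right side is positive, and \emph{bad} otherwise.
The matrix $(f_C(C'))$ indexed by the good classes is strictly diagonally
dominant, hence invertible. So if $b$ is the number of bad classes, then
$\dim V\ge\lfloor N/2\rfloor+1-b$ and $r(E,G)\ge\lfloor N/2\rfloor-b$.

To bound $b$, we estimate the mass of $m$ on the bad classes. We use
\eqref{eq: Lambda}, \eqref{eq: m} and \eqref{eq: Euler} for the lower bound,
and \eqref{eq: error} for the upper bound:
$$
 \frac{b\,dH}{2\pi^2\psi(N)}-\frac{15}{\pi^2}B
 \le\sum_{C\text{ bad}}m(C)\le\frac B{2-\pi^2/6}.
$$
Since $15/\pi^2+(2-\pi^2/6)^{-1}<4.34$, we obtain
$b\le172\,\psi(N)\log(eN)/H$.
\end{proof}

\section{Siegel functions and N\'eron functions}\label{section: functions}

\subsection{Siegel functions}\label{subsection: Siegel}
Let $q=e^{2\pi i\tau}$, $z=a_1\tau+a_2$, $q_z=e^{2\pi iz}$ and
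$B_2(x)=x^2-x+1/6$. The Siegel function is
\begin{equation}\label{eq: Siegel}
 g_{(a_1,a_2)}(\tau)=-e^{\pi ia_2(a_1-1)}q^{B_2(a_1)/2}(1-q_z)
 \prod_{n\ge1}(1-q^nq_z)(1-q^n/q_z).
\end{equation}
Let $\sigma$ and $\eta$ be the Weierstrass sigma function and the $\R$-linear
quasi-period map of the lattice, and let $\Delta$ be its discriminant. The
Klein form is $\mathfrak k(z)=e^{-\eta(z)z/2}\sigma(z)$. We use two facts from
\cite[Chapter 2]{KL}. First, $g^{12}=\Delta\mathfrak k^{12}$. Second, if $z$
represents a torsion point, then adding a period to $z$ multiplies
$\mathfrak k(z)$ by a root of unity. We also need the expansion
\begin{equation}\label{eq: Bernoulli}
 \frac12B_2(x)=\frac1{4\pi^2}\sum_{k\neq0}\frac{e^{2\pi ikx}}{k^2},
 \qquad0\le x\le1.
\end{equation}

\subsection{N\'eron functions}\label{subsection: Neron}
We normalize $\lambda_v$ as in \cite[Chapter VI]{Sil2}. It is then independent
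of the Weierstrass equation and compatible with extensions of $K_v$.

\begin{theorem}[{\cite[Theorems VI.3.4, VI.4.1, VI.4.2, Exercise 6.4]{Sil2}}]
\label{theorem: Neron}
The functions $\lambda_v$ have the following properties.
\begin{enumerate}
\item If $v$ is archimedean, then
$\lambda_v(a_1\tau_v+a_2)=-\log|g_{(a_1,a_2)}(\tau_v)|$.
\item If $E$ has good reduction at $v$, then
$\lambda_v(P)=\frac12\max(0,\log|x(P)|_v)$ for a minimal Weierstrass equation.
\item If $E$ is a Tate curve with parameter $q$, and $P\neq0$ corresponds to
$u$ with $|q|_v<|u|_v\le1$, then
$$
 \lambda_v(P)=-\frac12B_2\Big(\frac{\log|u|_v}{\log|q|_v}\Big)\log|q|_v
 -\log|1-u|_v.
$$
\item Let $\Delta$ be the discriminant and $\Psi_n$ the $n$th division
polynomial of a Weierstrass equation. If $nP\neq0$, then
$$
 \lambda_v(nP)=n^2\lambda_v(P)-\log|\Psi_n(P)|_v
 +\frac{n^2-1}{12}\log|\Delta|_v.
$$
\end{enumerate}
\end{theorem}

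\section{Proof of Propositions}\label{section: propositions}

\subsection{Proof of Proposition \ref{proposition: product}}
Fix a Weierstrass equation over $K$ and put $n=N+1$. For non-zero $P\in G$ we
have $nP=P\neq0$, so
$$
 u_P=\Delta^{n^2-1}\Psi_n(P)^{-12}
$$
lies in $K^\times$. It does not depend on the equation. By Theorem
\ref{theorem: Neron}(4),
$$
 \log|u_P|_v=-12(n^2-1)\lambda_v(P)
$$
for every $v$. The first assertion is now the product formula for $u_P$.

Over $\C$ we have
$\Psi_n(z)=\pm\sigma(nz)/\sigma(z)^{n^2}
=\pm\mathfrak k(nz)/\mathfrak k(z)^{n^2}$. By the two facts in Section
\ref{subsection: Siegel}, $u_P$ equals $g_P^{12(n^2-1)}$ up to a root of
unity. Thus $r(E,G)$ is the rank of the group generated by the $u_P$. These
numbers are $S$-units for some finite set $S$. On $S$-units the logarithmic
map has finite kernel and discrete image. So $r(E,G)$ is the rank of the real
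matrix $(\log|u_P|_v)_{P,v}$, which proves the second assertion.\qed

\subsection{Proof of Proposition \ref{proposition: finite}}
After a finite extension of $K_v$, the curve either has good reduction or is a
Tate curve. In the first case $J_v=0$; we put $\chi_v=\chi_0$ and $a(P)=0$.
In the second case $J_v=-\log|q|_v$; we put $a(P)=\log|u|_v/\log|q|_v$ and
$\chi_v(P)=e^{2\pi ia(P)}$, which is a character of $G$. In both cases,
Theorem \ref{theorem: Neron} gives
\begin{equation}\label{eq: decomposition}
 \lambda_v(P)=\frac{J_v}2B_2(a(P))+I(P)
\end{equation}
for $P\neq0$. Here $I(P)=0$ outside the kernel of reduction. On that kernel,
$I(P)=-\log|t(P)|_v$, where $t$ is the parameter of the formal group.

A non-zero torsion point of a one-parameter formal group has $p$-power order
and satisfies $-\log|t(P)|_v\le(\log p)/(p-1)$
\cite[IV.3.2 and IV.6.1]{Sil1}. Define $I(0)$ to be the maximum of $I$ on
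$G\setminus\{0\}$, and define $\lambda_v(0)$ by \eqref{eq: decomposition}.
Then $\lambda_v(0)-J_v/12=I(0)$ satisfies the required bounds.

By \eqref{eq: Bernoulli}, the Fourier transform of the first term of
\eqref{eq: decomposition} is $\nu_v$. For $0<T\le I(0)$, the set
$G_T=\{P\in G:I(P)\ge T\}$ is a subgroup, and $I$ is the integral over
$0<T\le I(0)$ of the indicator functions of the $G_T$. The indicator function
of a subgroup has non-negative Fourier transform. Hence so does $I$, and
$\lh_v\ge\nu_v$.\qed

\subsection{Proof of Proposition \ref{proposition: archimedean}}
Write $\tau=\tau_v$, $y=\Im\tau\ge\sqrt3/2$, $L=\Z\tau+\Z$ and
$\lambda=\lambda_v$. The shortest non-zero vectors of $L$ have length $1$. Let
$L^*$ be the dual lattice for the Euclidean inner product
$\gen{\cdot,\cdot}$ on $\C$. It has the basis $\xi_1=i/y$,
$\xi_2=-i\tau/y$, and both vectors have length at most $2/\sqrt3$. Each
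$\xi\in L^*$ defines a character $\chi_\xi(z)=e^{2\pi i\gen{\xi,z}}$ of $G$.

Put $\rho=1/(4N)$, and let
$\beta(x)=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\theta)\,d\theta$ be the Bessel
function of order zero. Since $|\beta(x)|\le1$ and $\beta(x)\ge1-x^2/4$,
\begin{equation}\label{eq: Bessel}
 0\le1-\beta(x)^2\le\min(1,x^2/2).
\end{equation}

\begin{Lemma}\label{lemma: smoothing}
Define
\begin{equation}\label{eq: lambda 0}
 \lambda_v(0)=\frac{J_v}{12}+\log\frac{2N}\pi-2\sum_{n\ge1}\log|1-q^n|.
\end{equation}
Then
\begin{equation}\label{eq: Fourier}
 \lh_v=\sum_{\xi\in L^*,\,\xi\neq0}
 \frac{\beta(2\pi\rho|\xi|)^2}{2\pi y|\xi|^2}\,\delta_{\chi_\xi}
 -\frac{\pi\rho^2}y\,\delta_{\chi_0}.
\end{equation}
\end{Lemma}

\begin{proof}
By Theorem \ref{theorem: Neron}(1) and \eqref{eq: Siegel}, the function
$\lambda(z)-\pi|z|^2/(2y)$ is harmonic outside $L$. The function
$\lambda(z)-\pi|z|^2/(2y)+\log|z|$ is harmonic on $|z|<1$, and its value at
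$0$ is
$$
 \frac{J_v}{12}-\log2\pi-2\sum_{n\ge1}\log|1-q^n|.
$$
Thus, as a distribution on $\C/L$, the Laplacian of $\lambda$ is $2\pi/y$
minus $2\pi$ times the Dirac mass at $0$. By Jensen's formula, the average of
$\lambda$ over $a_2$ is $J_vB_2(a_1)/2$ for $0<a_1<1$, so $\lambda$ has mean
zero. Its Fourier coefficient at $\xi\neq0$ is $1/(2\pi y|\xi|^2)$.

Let $\lambda^*$ be obtained by convolving $\lambda$ twice with the uniform
probability measure on the circle $|z|=\rho$. It is continuous, and its
Fourier coefficients are $\beta(2\pi\rho|\xi|)^2/(2\pi y|\xi|^2)$. They are
summable, because $\beta(x)=O(x^{-1/2})$. A non-zero point $P$ of $G$ lies at
distance at least $1/N>2\rho$ from $L$. So the mean value property gives
$\lambda^*(P)=\lambda(P)+\pi\rho^2/y$. The double average of $\log|z|$ at the
origin is $\log\rho$, so the same equality holds at $P=0$ with the value
\eqref{eq: lambda 0}. Restricting the Fourier series of $\lambda^*$ to $G$, we
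obtain \eqref{eq: Fourier}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: archimedean}]
Since $|q|\le e^{-\pi\sqrt3}$, the last term of \eqref{eq: lambda 0} has
absolute value less than $0.01$. As $N\ge2$, this gives
$0\le\lambda_v(0)-J_v/12\le\log N$.

Take $\chi_v=\chi_{\xi_1}$ and put $\alpha=2\pi\rho/y$. In \eqref{eq: Fourier},
discard all $\xi$ except the multiples of $\xi_1$. We find that
$\lh_v\ge\nu_v-\epsilon_v$, where
$$
 \epsilon_v=\frac{\pi\rho^2}y\delta_{\chi_0}
 +\frac y{2\pi}\sum_{k\neq0}\frac{1-\beta(\alpha k)^2}{k^2}\delta_{\chi_v^k}.
$$
By \eqref{eq: Bessel},
$$
 \|\epsilon_v\|\le\frac{\pi\rho^2}y
 +\frac y\pi\int_0^\infty\min\Big(\frac1{x^2},\frac{\alpha^2}2\Big)dx
 =\frac{\pi\rho^2}y+2\sqrt2\rho
 \le\frac{0.23}{N^2}+\frac{0.71}N<\frac1N.
$$

Finally, let $v$ be real and $N\ge10$. Complex conjugation on $E(\C)$ is
induced by an orthogonal reflection $\iota$ of $\C$ that preserves $L$, and
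hence $L^*$. It fixes every point of $G$. Since $\iota$ is not the identity,
$\xi=\xi_k-\iota\xi_k$ is non-zero for $k=1$ or $k=2$, and
$|\xi|\le4/\sqrt3$. If $z$ represents a point of $G$, then $z-\iota z\in L$,
so $\gen{\xi,z}=\gen{\xi_k,z-\iota z}\in\Z$. Thus $\chi_{\pm\xi}=\chi_0$.
Keeping only these two vectors in \eqref{eq: Fourier} and using
\eqref{eq: Bessel}, we get
$$
 \lh_v(\chi_0)\ge\frac1y\Big(\frac3{16\pi}\Big(1-\frac{2\pi^2}{3N^2}\Big)
 -\frac\pi{16N^2}\Big)\ge\frac{0.0537}y>\frac1{6\pi y}=\frac1{3J_v}.\qedhere
$$
\end{proof}

\end{document}
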